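# On the Constant in the Shallow Packing Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen the Shallow Packing Lemma, and with it Haussler's Packing Lemma. Let $\mathcal V\subseteq\{0,1\}^n$ have VC-dimension at most $d_0$, and suppose that each projection of $\mathcal V$ onto $m$ coordinates has at most $Cm^{d_1}l^{d-d_1}$ vectors of length at most $l$. A $\delta$-separated subfamily of vectors of length at most $k$ is known to have size $O(n^{d_1}k^{d-d_1}/\delta^d)$. This order is tight, so only the constant can be improved. We lower it from $6C\,4^{d_1}12^{d-d_1}d_0^d$ to $C((2+o(1))d_0)^d e^{-3d_*^2/(8d_0)}$, where $d_*=\max\{0,(7d_1-d)/6\}$ and $d_0\to\infty$. For fixed $d$ and integer $d_1$, this is optimal up to a factor $1+o(1)$. The same analysis improves Haussler's bound $e(d_0+1)(2en/\delta)^{d_0}$ by a factor exponential in $d_0$: the base $2e\approx5.44$ is replaced by $2^{5/3}\approx3.17$. No base below $2$ is possible.

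## 1 Introduction

We identify a set system on $n$ points with its family of indicator vectors $\mathcal V\subseteq\{0,1\}^n$. The *length* $\|\mathbf v\|$ of a vector is its number of ones, and $\rho$ is the Hamming distance. For $I\subseteq[n]$, we write $\mathcal V_{|I}$ for the projection of $\mathcal V$ onto the indices in $I$. The *VC-dimension* of $\mathcal V$ is the largest $|I|$ with $\mathcal V_{|I}=\{0,1\}^I$. Throughout, $d_0\ge1$ is an integer upper bound on it.

**Definition 1.1 (Clarkson–Shor property).** For real $m,l\ge1$, let $\psi(m,l)$ be the maximum, over all $|I|\le m$, of the number of vectors of length at most $l$ in $\mathcal V_{|I}$. For $1\le d_1\le d\le d_0$, we say that $\mathcal V$ has the *$(d,d_1)$ Clarkson–Shor property with constant $C$* if $\psi(m,l)\le Cm^{d_1}l^{d-d_1}$ for all $m,l\ge 1$.

**$\delta$-packing.** Let $\delta>0$ be real. A family is *$\delta$-separated* if all its pairwise distances exceed $\delta$. Let $\mathcal M(\delta,\mathcal V)$ be the largest size of a $\delta$-separated subfamily of $\mathcal V$. Let $\mathcal M(\delta,k,\mathcal V)$ be the same quantity when only vectors of length at most $k$ may be used.

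**Previous work.** Haussler [8] proved that
$$\mathcal M(\delta,\mathcal V)\le e(d_0+1)\left(\frac{2en}{\delta}\right)^{d_0},\tag{1}$$
and gave a lower bound with $1/(2e)$ in place of $2e$. (His full statement is stronger when $\delta=O(d_0)$. We only consider bounds in terms of $n/\delta$ and $d_0$.) Other proofs are due to Chazelle [2] and to Kupavskii and Zhivotovskiy [11]. Gottlieb et al. [7] improved the upper bound for nearly orthogonal vectors, and better lower bounds appear in [1, 7]. To our knowledge, the base $2e$ has not been improved for small $\delta/n$.

The Shallow Packing Lemma of Ezra [6] and of Dutta, Ezra and Ghosh [4] states that the Clarkson–Shor property implies $\mathcal M(\delta,k,\mathcal V)=O(n^{d_1}k^{d-d_1}/\delta^d)$. Mustafa [13] found a short proof that applies to any $\psi$. In our notation it gives
$$\mathcal M(\delta,k,\mathcal V)\le 6\,\psi\!\left(\frac{4d_0n}{\delta},\frac{12d_0k}{\delta}\right).\tag{2}$$
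Dutta et al. [5] then showed that the dependence on $n$, $k$ and $\delta$ is optimal.

**Our results.** In the first theorem, each $o(1)$ is $O(d_0^{-1/5})$ as $d_0\to\infty$, uniformly in all other parameters.

**Theorem 1.2 (Shallow Packing Lemma).** *Let $\mathcal V\subseteq\{0,1\}^n$ have VC-dimension at most $d_0$, and let $\delta\le n/d_0$ and $k\ge\delta/2$.*

*(a) We have*
$$\mathcal M(\delta,k,\mathcal V)\le(1+o(1))\,\psi\!\left((2+o(1))\frac{d_0n}{\delta},\ (2+o(1))\frac{d_0k}{\delta}\right).$$

*(b) If $\mathcal V$ has the $(d,d_1)$ Clarkson–Shor property with constant $C$, and $d_*=\max\{0,(7d_1-d)/6\}$, then*
$$\mathcal M(\delta,k,\mathcal V)\le C\,\big((2+o(1))d_0\big)^d\,e^{-3d_*^2/(8d_0)}\cdot\frac{n^{d_1}k^{d-d_1}}{\delta^d}.$$

For the next statement, put
$$\Gamma=\ln\big(4e\,d_0(d_0+1)\big)+\min_{J\in\{1,2,\dots\}}\Big(J\ln(5J)+\frac{3d_0}{2J}\Big)=O\Big(\sqrt{d_0\log(2d_0)}\Big).$$

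**Theorem 1.3 (Packing Lemma).** *If $\mathcal V\subseteq\{0,1\}^n$ has VC-dimension at most $d_0$ and $\delta\le n/2$, then*
$$\mathcal M(\delta,\mathcal V)\le e^{\Gamma}\left(\frac{2^{5/3}n}{\delta}\right)^{d_0}.$$

This is smaller than (1) by a factor of $(1.71\ldots-o(1))^{d_0}$. Both improvements are asymptotic in $d_0$, and we claim no gain for small $d_0$. The next proposition, proved in Appendix A, limits any further improvement.

**Proposition 1.4.** *Fix $d_0$, $d$ and an integer $d_1<d_0$, with $1\le d_1\le d\le d_0$. There is a sequence of instances $(\mathcal V,n,k,\delta,C)$ satisfying the assumptions of Theorem 1.2(b), with $n/\delta\to\infty$, along which*
$$\mathcal M(\delta,k,\mathcal V)\ge(1-o(1))\,C\,(2d_0)^d e^{-d_1^2/d_0}\cdot\frac{n^{d_1}k^{d-d_1}}{\delta^d}
\quad\text{and}\quad
\mathcal M(\delta,\mathcal V)\ge(1-o(1))\left(\frac{2n}{\delta}\right)^{d_0}.$$

Thus, for fixed $d$ and integer $d_1$, the best factor multiplying $C$ in the Shallow Packing Lemma is asymptotic to $(2d_0)^d$. The same example shows that none of the constants $1,2,2$ in Theorem 1.2(a) can be lowered. The example is a standard finite-field construction (compare [16]), and we claim no novelty for the second inequality of the proposition.

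Both theorems follow from an estimate on random projections. For $t>0$, let $I(t)$ contain each index independently with probability $1-e^{-2td_0/\delta}$, so that $\mathbf E|I(t)|\le t\cdot2d_0n/\delta$. Put
$$N(t)=\mathbf E\,|\mathcal V_{|I(t)}|,\qquad \Xi(t)=t-1-\ln t .$$

**Theorem 1.5 (Sampling Lemma).** *Let $\mathcal V$ be $\delta$-separated, with VC-dimension at most $d_0$.*

*(i) For $t\ge1$, $\ N(t)\ge\big(1-e^{-d_0\Xi(t)}\big)|\mathcal V|$.*

*(ii) For $1/4\le t\le1$, $\ N(t)\ge e^{-\frac43d_0\Xi(t)-\Gamma}\,|\mathcal V|$.*

The threshold $t=1$ is already present in [8]. Haussler's argument gives $N(t)\ge(1-1/t)|\mathcal V|$ above it, and $N(t)\ge t^{d_0}|\mathcal V|/(e(d_0+1))$ below it. With a Chernoff bound, the first of these would yield the base $2d_0$ in Theorem 1.2(b), at the price of a factor $O(d)$. Part (i) removes that factor. Part (ii) is our main contribution, and both exponential gains come from it.

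## 2 Preliminaries

In Sections 2 and 3 we assume that $\mathcal V$ is $\delta$-separated. This is harmless, since passing to a subfamily increases neither $\psi$ nor the VC-dimension. We put $r=\delta/2$.

**Haussler's approach in continuous time.** The *unit distance graph* of $U\subseteq\{0,1\}^m$ joins the pairs of vectors at distance one. We use two classical facts.

**Lemma 2.1.** *Let $U\subseteq\{0,1\}^m$ have VC-dimension at most $d_0$. Then $|U|\le\sum_{j\le d_0}\binom mj$ [14, 15], and the unit distance graph of $U$ has at most $d_0|U|$ edges [9].*

Given weights $w:U\to[0,\infty)$, apply the second fact to each set $\{w>z\}$ and integrate over $z\ge0$. This gives the weighted form underlying [2, 8]:
$$\sum_{\text{edges }\{\mathbf a,\mathbf b\}}\min\{w(\mathbf a),w(\mathbf b)\}\le d_0\sum_{\mathbf a\in U}w(\mathbf a).\tag{3}$$

We couple the samples by letting each index arrive at an independent exponential time of rate $d_0/r$. Then $I(t)$ is the set of indices that have arrived by time $t$.

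A *cell* of $I$ is a maximal nonempty set of vectors of $\mathcal V$ with the same projection onto $I$. For $W\subseteq\mathcal V$, $x\in[n]$ and $b\in\{0,1\}$, put $W_{x,b}=\{\mathbf v\in W:\mathbf v_x=b\}$. The index $x$ *splits* $W$ if both parts are nonempty.

A *potential* is a nonnegative function $g$ on the subsets of $\mathcal V$ with $g(\emptyset)=0$. Define
$$g^{\rm gain}(W)=\sum_{x}\min_b g(W_{x,b}),\qquad g^{\rm loss}(W)=\sum_x\Big(g(W)-\max_b g(W_{x,b})\Big).$$
An index that does not split $W$ contributes zero to both sums. For any function $g$ on subsets of $\mathcal V$, let $\langle g\rangle=\langle g\rangle(t)$ be the expected sum of $g$ over the cells of $I(t)$.

**Lemma 2.2.** *For every potential $g$ and every $t>0$,*
$$\langle g\rangle'=\frac{d_0}{r}\Big(\langle g^{\rm gain}\rangle-\langle g^{\rm loss}\rangle\Big)
\qquad\text{and}\qquad
\langle g^{\rm gain}\rangle\le\frac rt\,\langle g\rangle .$$

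*Proof.* The process $I(t)$ is a finite Markov chain in which each absent index $x$ arrives at rate $d_0/r$. Its arrival changes the contribution of a cell $W$ by $g(W_{x,0})+g(W_{x,1})-g(W)$. This is the term of $x$ in $g^{\rm gain}(W)-g^{\rm loss}(W)$. Indices already present split no cell, so the identity follows.

For the inequality, write $I=I(t)$ and $p=1-e^{-td_0/r}$. Let $T_x$ be the sum of $\min_b g(W_{x,b})$ over the cells $W$ of $I\setminus\{x\}$. It is independent of the event $x\in I$, and therefore
$$\langle g^{\rm gain}\rangle=\mathbf E\sum_{x\notin I}T_x=(1-p)\sum_x\mathbf E\,T_x .$$
For $x\in I$, the edges in direction $x$ of the unit distance graph of $\mathcal V_{|I}$ correspond bijectively to the cells of $I\setminus\{x\}$ split by $x$. Weight each vertex by the potential of its cell. Then (3) gives
$$p\sum_x\mathbf E\,T_x=\mathbf E\sum_{x\in I}T_x\le d_0\langle g\rangle .$$
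Finally, $(1-p)/p=1/(e^{td_0/r}-1)\le r/(td_0)$. $\square$

Let $s(W)$ be the number of indices that split $W$, and put $S=\langle s\rangle$. Taking $g=1$ on nonempty sets, we obtain
$$N'=\frac{d_0}{r}S,\qquad S\le\frac rt N.\tag{4}$$
In particular, $N(t)/t^{d_0}$ is nonincreasing.

## 3 The Analysis: Sampling Below Haussler's Threshold

**Overview of the approach.** The bound (1) applies the Sauer–Shelah estimate at time $t\approx1$. By (4), nothing is lost by applying it earlier. To gain, we must show that $N(t)$ grows strictly more slowly than $t^{d_0}$, which calls for a potential with a large loss.

We weight each split of a cell by the $\alpha$th power of the size of its smaller side. (Fractional powers of sizes also occur, in a different argument, in Mendelson and Vershynin [12].) Lemma 3.2 shows that, after a small correction, this potential has relative loss at least $\alpha r$. Lemma 3.1 shows that its expected total is comparable to $S(t)$ once $t>1/(4-3\alpha)$. We then proceed in iterations, raising $\alpha$ from $0$ to $1$ as $t$ goes from $1/4$ to $1$.

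### 3.1 Comparing Weighted and Unweighted Splits

For $0\le\alpha\le1$, put
$$w_x(W)=\min_b|W_{x,b}|,\qquad f_\alpha(W)=\sum_{x\text{ splits }W}w_x(W)^\alpha .$$
The function $f_\alpha$ is monotone under inclusion, and $f_\alpha\ge f_0=s$.

**Lemma 3.1.** *Let $g_\alpha(W)=|W|^\alpha-1$ for $W\neq\emptyset$, and $g_\alpha(\emptyset)=0$. Then*
$$(4-3\alpha)\,r\,\langle g_\alpha\rangle\le\langle f_\alpha\rangle\le S+\frac rt\langle g_\alpha\rangle.\tag{5}$$
*Consequently,*
$$\Big(1-\frac1{(4-3\alpha)t}\Big)\langle f_\alpha\rangle\le S.\tag{6}$$

*Proof.* We have $g_\alpha^{\rm gain}=f_\alpha-s$, so the right inequality in (5) follows from Lemma 2.2.

For the left one, fix a cell $W$ and put $z_x=w_x(W)/|W|$. As in the Plotkin bound, $|W|^2\sum_xz_x(1-z_x)$ is the sum of the pairwise distances in $W$, which is at least $r|W|(|W|-1)$. By Lemma B.1(a), $z^\alpha\ge(4-3\alpha)z(1-z)$ for $0<z\le1$. Hence
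$$f_\alpha(W)\ge(4-3\alpha)\,r\,|W|^\alpha\Big(1-\frac1{|W|}\Big)\ge(4-3\alpha)\,r\,g_\alpha(W).$$
Eliminating $\langle g_\alpha\rangle$ from (5) gives (6). $\square$

*Proof of Theorem 1.5(i).* Take $\alpha=1$, and put $R=\langle g_1\rangle=|\mathcal V|-N$. By (5),
$$S\ge r(1-1/t)R.\tag{7}$$
So (4) gives $R'\le-d_0(1-1/t)R=-d_0\Xi'(t)R$. Integrating from $1$ to $t$, we get $R(t)\le e^{-d_0\Xi(t)}|\mathcal V|$. $\square$

From (4) and (7) we also have $(t-1)R\le N$. At $t=1+1/d_0$ this recovers Haussler's estimate:
$$|\mathcal V|\le(d_0+1)N(1+1/d_0)\le e(d_0+1)N(1).\tag{8}$$

### 3.2 A Potential That Decays

Fix $\alpha\in[0,1]$ and write $f=f_\alpha$. Define
$$f^-(W)=\min_{\mathbf v\in W}f(W\setminus\{\mathbf v\}),\qquad \Phi=f+f^-,$$
with $f^-(\emptyset)=0$. Then $s\le\Phi\le2f$. In particular, $\Phi(W)>0$ if and only if $|W|\ge2$.

**Lemma 3.2 (Decay Lemma).** *Every $W\subseteq\mathcal V$ satisfies $\Phi^{\rm loss}(W)\ge\alpha r\,\Phi(W)$.*

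*Proof.* We first estimate the effect of deleting vectors. Let $U\subseteq\mathcal V$, and for each index $y$ that splits $U$, fix a side $A_y$ of size $w_y(U)$. If $U'\subseteq U$, then $w_y(U')\le|A_y\cap U'|$. So the concavity of $z\mapsto z^\alpha$ gives
$$f(U)-f(U')\ge\alpha\sum_y|A_y|^{\alpha-1}|A_y\setminus U'| .$$
Now let $U^1,\dots,U^n\subseteq U$, and let $c(\mathbf v)$ be the number of indices $x$ with $\mathbf v\notin U^x$. Summing over $x$,
$$\sum_x\big(f(U)-f(U^x)\big)\ge\alpha\sum_y|A_y|^{\alpha-1}\sum_{\mathbf v\in A_y}c(\mathbf v).\tag{9}$$

The lemma is trivial for $|W|\le1$. If $|W|=2$, then at least $2r$ indices split $W$ into singletons, so $\Phi^{\rm loss}(W)\ge2r\Phi(W)$. Assume from now on that $|W|\ge3$.

Choose $\mathbf h\in\{0,1\}^n$ so that, for each $x$, the part $W^x=W_{x,\mathbf h_x}$ has the larger value of $\Phi$. Then
$$\Phi^{\rm loss}(W)=\sum_x\big(\Phi(W)-\Phi(W^x)\big).$$
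One of the two parts has at least two vectors, and so has positive potential. Hence $|W^x|\ge2$ for every $x$.

Let $\mathbf a\in W$ be a vector nearest to $\mathbf h$, and put $\gamma=\max\{0,r-\rho(\mathbf a,\mathbf h)\}\le r$. Then
$$\rho(\mathbf a,\mathbf h)\ge r-\gamma,\qquad \rho(\mathbf v,\mathbf h)\ge r+\gamma\quad\text{for all }\mathbf v\in W\setminus\{\mathbf a\}.\tag{10}$$
The second inequality follows from the choice of $\mathbf a$ if $\gamma=0$, and from the triangle inequality if $\gamma>0$.

*The loss in $f$.* Apply (9) with $U=W$ and $U^x=W^x$, so that $c(\mathbf v)=\rho(\mathbf v,\mathbf h)$. By (10), the inner sum is at least $r|A_y|$ unless $A_y=\{\mathbf a\}$, in which case it is at least $r-\gamma$.

If $A_y=\{\mathbf a\}$, then $|W^y|\ge2$ forces $\mathbf a_y\ne\mathbf h_y$. So there are at most $\rho(\mathbf a,\mathbf h)$ such indices, and this number is less than $r$ when $\gamma>0$. Therefore
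$$\sum_x\big(f(W)-f(W^x)\big)\ge\alpha r f(W)-\alpha\gamma r.\tag{11}$$

*The loss in $f^-$.* Choose $\mathbf b\in W$ such that $U=W\setminus\{\mathbf b\}$ satisfies $f(U)=f^-(W)$. Put
$$U^x=\begin{cases}W^x\setminus\{\mathbf b\}&\text{if }\mathbf b\in W^x,\\ W^x\setminus\{\mathbf a\}&\text{otherwise.}\end{cases}$$
Then $U^x\subseteq U$. Also $f^-(W^x)\le f(U^x)$, because $U^x$ omits at most one vector of $W^x$.

Every $\mathbf v\in U\setminus\{\mathbf a\}$ has $c(\mathbf v)\ge\rho(\mathbf v,\mathbf h)\ge r+\gamma$. If $\mathbf a\in U$, then $\mathbf a\notin U^x$ whenever $\mathbf a_x\ne\mathbf b_x$, so $c(\mathbf a)\ge2r\ge r+\gamma$ as well. Thus (9) gives
$$\sum_x\big(f^-(W)-f^-(W^x)\big)\ge\alpha(r+\gamma)f^-(W).\tag{12}$$

Since $|U|\ge2$, we have $f^-(W)\ge s(U)\ge2r$. So the surplus $\alpha\gamma f^-(W)$ in (12) covers the deficit $\alpha\gamma r$ in (11). Adding the two inequalities proves the lemma. $\square$

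Lemmas 2.2 and 3.2 together give
$$\langle\Phi\rangle'\le d_0\Big(\frac1t-\alpha\Big)\langle\Phi\rangle.\tag{13}$$

### 3.3 The Iterations

Put $\alpha^*(t)=(4-1/t)/3$. On $[1/4,1]$ this function increases from $0$ to $1$, and it satisfies $1/t-\alpha^*(t)=-\frac43\Xi'(t)$. Let $J$ attain the minimum in the definition of $\Gamma$.

**Lemma 3.3.** *If $1/4\le a\le b\le1$ and $\alpha^*(b)-\alpha^*(a)\le1/J$, then*
$$S(b)\le5J\exp\Big(\frac43d_0\big(\Xi(a)-\Xi(b)\big)+\frac{2d_0(b-a)}{J}\Big)\,S(a).$$

*Proof.* Use the potential $\Phi$ with $\alpha=\max\{0,\alpha^*(a)-1/J\}$. If $\alpha>0$, then $(4-3\alpha)a=1+3a/J$, and (6) gives
$$\langle f_\alpha\rangle(a)\le\Big(1+\frac J{3a}\Big)S(a)\le\Big(1+\frac{4J}3\Big)S(a).$$
If $\alpha=0$, then $\langle f_\alpha\rangle=S$. In both cases $\langle\Phi\rangle(a)\le5J\,S(a)$.

On $[a,b]$ we have $\alpha\ge\alpha^*(t)-2/J$, and hence $1/t-\alpha\le-\frac43\Xi'(t)+2/J$. Now integrate (13) over $[a,b]$ and use $S(b)\le\langle\Phi\rangle(b)$. $\square$

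*Proof of Theorem 1.5(ii).* Let $1/4\le t\le t'\le1$. Cut $[t,t']$ into at most $J$ intervals to which Lemma 3.3 applies. Since $\Xi\ge0$ and $t'-t\le3/4$, we get
$$S(t')\le K\,S(t),\qquad\text{where }K=(5J)^Je^{3d_0/(2J)}e^{\frac43d_0\Xi(t)}.$$
By (4),
$$N(1)=N(t)+\frac{d_0}r\int_t^1S(t')\,dt'\le\Big(1+d_0K\,\frac{1-t}t\Big)N(t)\le4d_0K\,N(t).$$
Combining this with (8) gives $|\mathcal V|\le e^{\Gamma+\frac43d_0\Xi(t)}N(t)$. $\square$

### 3.4 Wrapping Up

*Proof of Theorem 1.3.* At time $t=1/4$ the expected sample size is at most $\mu=d_0n/(2\delta)$, and $\mu\ge d_0$. By Lemma 2.1,
$$N(1/4)\le\sum_{j\le d_0}\mathbf E\binom{|I(1/4)|}{j}\le\sum_{j\le d_0}\frac{\mu^j}{j!}\le\Big(\frac{e\mu}{d_0}\Big)^{d_0}=\Big(\frac{en}{2\delta}\Big)^{d_0}.$$
Since $e^{\frac43\Xi(1/4)}=4^{4/3}/e$ and $4^{4/3}/2=2^{5/3}$, the result follows from Theorem 1.5(ii). $\square$

*Proof of Theorem 1.2.* We may assume that all vectors of $\mathcal V$ have length at most $k$, and that $d_0$ exceeds a large absolute constant. Put
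$$\nu=2n/\delta\ge2d_0,\qquad\kappa=2k/\delta\ge1,\qquad\eta=d_0^{-1/5}.$$
Note that $\eta^2d_0=d_0^{3/5}$ grows faster than $\Gamma$.

As in [6, 13], we count short and long projections separately. For all $m,l\ge1$,
$$N(t)\le\psi(m,l)+|\mathcal V|\Big(\Pr\big[|I(t)|>m\big]+\max_{\mathbf v\in\mathcal V}\Pr\big[\|\mathbf v_{|I(t)}\|>l\big]\Big).\tag{14}$$
The two random variables are binomial, with means at most $td_0\nu$ and $td_0\kappa$, respectively.

Let $D(y,\mu)=y\ln(y/\mu)-y+\mu$. For $y\ge\mu$ we have
$$D((1+\eta)y,\mu)\ge D(y,\mu)+D((1+\eta)y,y)\ge D(y,\mu)+\eta^2y/3 .$$
So, by the Chernoff bound, a binomial variable $X$ with mean at most $\mu$ satisfies
$$\Pr[X>(1+\eta)y]\le\exp\big(-D(y,\mu)-\eta^2y/3\big)\qquad(y\ge\mu).\tag{15}$$

*Part (a).* Take $t=1+\eta$, $m=(1+\eta)^2d_0\nu$ and $l=(1+\eta)^2d_0\kappa$. By (15) with $y=\mu$, both probabilities in (14) are at most $e^{-\eta^2d_0/3}$. Also $\Xi(1+\eta)\ge\eta^2/3$. So Theorem 1.5(i) gives
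$$\big(1-3e^{-\eta^2d_0/3}\big)|\mathcal V|\le\psi(m,l),$$
which proves (a).

*Part (b), when $d\le\eta d_0$.* Part (a) gives $|\mathcal V|\le C(1+O(\eta))^d\,d_0^d\,\nu^{d_1}\kappa^{d-d_1}$. This suffices, because $d_*^2/d_0\le d^2/d_0\le\eta d$.

*Part (b), when $d>\eta d_0$.* Take
$$t=1-\frac{3d_*}{4d_0}\in\Big[\frac14,1\Big],\qquad m=(1+\eta)\,t\,d_0\nu,\qquad l=(1+\eta)\,t^{-1/6}d_0\kappa .$$
By (15), the first probability in (14) is at most $e^{-\eta^2d_0^2/6}$. Lemma B.1(b) states that $D(t^{-1/6},t)\ge\frac43\Xi(t)$. Since $D$ is homogeneous and $\kappa\ge1$, the second probability is therefore at most $\exp(-\frac43d_0\Xi(t)-\eta^2d_0/3)$.

For large $d_0$, both probabilities are at most $\frac14e^{-\frac43d_0\Xi(t)-\Gamma}$. Theorem 1.5(ii) and (14) now give
$$|\mathcal V|\le2e^{\Gamma+\frac43d_0\Xi(t)}\psi(m,l)\le2e^\Gamma C(1+\eta)^d\cdot e^{\frac43d_0\Xi(t)}\,t^{d_*}\cdot d_0^d\,\nu^{d_1}\kappa^{d-d_1}.$$
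Here we used $t^{d_1-(d-d_1)/6}=t^{d_*}$, which also holds when $d_*=0$, since then $t=1$.

Write $z=1-t$, so that $d_*=\frac43d_0z$. By Lemma B.1(c),
$$\frac43d_0\Xi(t)+d_*\ln t=-\frac43d_0\big(z+(1-z)\ln(1-z)\big)\le-\frac23d_0z^2=-\frac{3d_*^2}{8d_0}.$$
Finally, $\eta d>d_0^{3/5}$ implies $2e^\Gamma\le e^{\eta d}$, and the proof is complete. $\square$

## 4 Applications

### 4.1 Geometric Set Systems

Halfspaces in $\mathbb R^d$ have VC-dimension $d+1$. They have the $(d,\lfloor d/2\rfloor)$ Clarkson–Shor property with some constant $C_d$ [3]. Here $d_*=5d/12-O(1)$, and $2e^{-25/384}<1.88$, so Theorem 1.2(b) gives the following.

**Corollary 4.1.** *Let $d$ be sufficiently large, and let $\mathcal V$ be induced by halfspaces on $n$ points in $\mathbb R^d$. If $\delta\le n/(d+1)$ and $k\ge\delta/2$, then*
$$\mathcal M(\delta,k,\mathcal V)\le C_d\,(1.88\,d)^d\,\frac{n^{\lfloor d/2\rfloor}k^{\lceil d/2\rceil}}{\delta^d}.$$

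The bound (2) gives $\sqrt{48}\approx6.93$ in place of $1.88$.

### 4.2 Covering Numbers

**Corollary 4.2.** *Let $\mathcal F$ be a class of events of VC-dimension at most $d_0$ in a probability space, and let $0<\varepsilon\le1/2$. In the distance $\Pr[A\triangle B]$, the class $\mathcal F$ can be covered by at most $e^\Gamma(2^{5/3}/\varepsilon)^{d_0}$ closed balls of radius $\varepsilon$.*

*Proof.* Take a finite subfamily whose pairwise distances exceed $\varepsilon$. Approximate the probabilities of its atoms by rationals with a common denominator $n$, keeping all distances above $\varepsilon$. Represent each atom by the corresponding number of identical coordinates, which does not increase the VC-dimension. Theorem 1.3 with $\delta=\varepsilon n$ bounds the size of the subfamily. A maximal such subfamily supplies the centers. $\square$

### 4.3 Codes of Bounded VC-Dimension

Hu et al. [10] study binary codes of length $n$, VC-dimension at most $\theta n$ and minimum distance at least $\varepsilon n$. By Theorem 1.3, their asymptotic rate is at most $\theta\log_2(2^{5/3}/\varepsilon)$.

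For fixed $\varepsilon<1/2$ and sufficiently small $\theta$, this improves both upper bounds of [10]. As $\theta\to0$, one of those bounds is at least $(1-o(1))\theta\log_2(4.7/\varepsilon)$, and the other is $\Omega(\theta\log(1/\theta))$.

## 5 Concluding Remarks and Further Research

We have not determined the optimal base in the Packing Lemma. It lies between $2$ and $2^{5/3}$, and we conjecture that it is $2$. For $n/\delta\to\infty$ this would follow if Theorem 1.5(ii) held for all $0<t\le1$ with $1$ in place of $4/3$, as it does for the example in Appendix A. A new idea seems necessary, since (6) says nothing for $t\le1/4$.

In that example, the constant $C$ grows with $n$. We do not know the optimal constant in the Shallow Packing Lemma when $C$ is held fixed and $d$ grows.

## Appendix A: A Shallow Set System with a Large Constant

We prove Proposition 1.4. Let $q\to\infty$ through the primes, with $d_0,d,d_1$ fixed. The ground set is $\mathbb F_q^2$, and $\mathcal V$ consists of the graphs of the $q^{d_0}$ polynomials of degree less than $d_0$. Put
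$$n=q^2,\qquad k=q,\qquad\delta=2(q-d_0).$$
For large $q$ we have $\delta\le n/d_0$ and $k\ge\delta/2$.

Two graphs share fewer than $d_0$ points, so $\mathcal V$ is $\delta$-separated. Shattering $d_0+1$ points would require two graphs with $d_0$ common points, so the VC-dimension is at most $d_0$. Thus
$$\mathcal M(\delta,k,\mathcal V)=\mathcal M(\delta,\mathcal V)=q^{d_0}=(1-o(1))(2n/\delta)^{d_0}.$$

Now let $|I|\le m$, and put
$$P=d_0(d_0-1)\cdots(d_0-d_1+1),\qquad B=q^{d_0-d_1}/P .$$
Any $d_1$ distinct points lie on at most $q^{d_0-d_1}$ graphs. Counting ordered $d_1$-tuples in $I$, we see that at most $Bm^{d_1}$ graphs contain $d_0$ or more points of $I$.

Put $\sigma=d_1/(d_0-1)\in(0,1]$. The number of projections of length less than $d_0$ is at most
$$\min\{d_0m^{d_0-1},q^{d_0}\}\le\big(d_0m^{d_0-1}\big)^\sigma q^{d_0(1-\sigma)}\le d_0\,m^{d_1}q^{d_0-d_1-\sigma}=o(B)\,m^{d_1},$$
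uniformly in $m$. Therefore
$$\psi(m,l)\le o(B)\,m^{d_1}\ \text{ for } l<d_0,\qquad\psi(m,l)\le(1+o(1))B\,m^{d_1}\ \text{ for } l\ge d_0.\tag{16}$$

So the Clarkson–Shor property holds with $C=(1+o(1))B/d_0^{d-d_1}$. Since $n^{d_1}k^{d-d_1}/\delta^d=(1+o(1))q^{d_1}/2^d$, we obtain
$$|\mathcal V|=(1+o(1))\,C\,(2d_0)^d\cdot\frac{P}{d_0^{d_1}}\cdot\frac{n^{d_1}k^{d-d_1}}{\delta^d}.$$
By Lemma B.1(c),
$$\ln\frac P{d_0^{d_1}}\ge d_0\int_0^{d_1/d_0}\ln(1-z)\,dz\ge-\frac{d_1^2}{d_0},$$
which proves the proposition. $\square$

**Remark.** In this example $2d_0n/\delta\sim d_0q$ and $2d_0k/\delta\to d_0$. Take $d_1=1$ in (16), and fix $\beta>0$. Then $\psi(\beta d_0q,l)$ is at most $(\beta+o(1))|\mathcal V|$ for every $l$, and is $o(|\mathcal V|)$ for $l<d_0$. Also $\psi\le|\mathcal V|$. Hence none of the three constants in Theorem 1.2(a) can be lowered.

The example also shows that the exponent in Theorem 1.5(i) is optimal. A graph with at least $d_0$ sampled points forms a cell by itself, and the expected number of other cells is $O(q^{d_0-1})$. So $N(t)/|\mathcal V|$ tends to $\Pr[\mathrm{Poisson}(td_0)\ge d_0]$. For fixed $t>1$ this probability is $1-e^{-(1+o(1))d_0\Xi(t)}$ as $d_0\to\infty$.

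## Appendix B: Three Elementary Inequalities

**Lemma B.1.**

*(a) For $0<z\le1$ and $0\le\alpha\le1$, $\ z^\alpha\ge(4-3\alpha)z(1-z)$.*

*(b) For $0<t\le1$, $\ D(t^{-1/6},t)\ge\frac43\Xi(t)$.*

*(c) For $0\le z<1$, $\ z^2/2\le z+(1-z)\ln(1-z)\le z^2$.*

*Proof.* (a) Put $\beta=1-\alpha$. The supremum of $z^\beta(1-z)$ is $1/H(\beta)$, where $H(\beta)=(1+\beta)^{1+\beta}/\beta^\beta$ and $H(0)=1$. We must show that $H(\beta)\ge1+3\beta$. Equality holds at $\beta=0$ and $\beta=1$, so it suffices to show that $H$ is concave. Indeed,
$$\frac{H''(\beta)}{H(\beta)}=\ln^2\Big(1+\frac1\beta\Big)-\frac1{\beta(1+\beta)}\le0,$$
by the inequality $\ln y\le\sqrt y-1/\sqrt y$ for $y\ge1$, applied at $y=1+1/\beta$.

(b) Write $t=e^{-x}$ with $x\ge0$. The difference of the two sides is
$$F(x)=e^{x/6}\Big(\frac{7x}6-1\Big)-\frac{e^{-x}}3+\frac43-\frac{4x}3 .$$
We have $F(0)=0$, and
$$F'(x)=e^{x/6}\Big(1+\frac{7x}{36}\Big)+\frac{e^{-x}}3-\frac43\ge1+\frac{13x}{36}+\frac{1-x}3-\frac43=\frac x{36}\ge0 .$$

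(c) The middle expression equals $\sum_{j\ge2}z^j/(j(j-1))$. The first coefficient is $1/2$, and the coefficients sum to $1$. $\square$
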